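\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Car}{\mathrm{Car}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Counting cycles of length divisible by four in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Grzesik, Kr\'al', Lov\'asz and Volec that carousel tournaments asymptotically maximize the number of cycles of length $\ell$ whenever $\ell$ is divisible by four. This was known for $\ell=4$ and $\ell=8$, and it completes the determination of the maximum density of cycles of every length in tournaments. We also show that the carousel is the unique extremal tournament of each large odd order. The proof combines an inequality on four-vertex subtournaments with a vertex ordering that has few backward arcs.
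\end{abstract}

\maketitle

\section{Introduction}

A classical question on tournaments asks how many directed cycles of a given length they can contain. Let $\cyc_\ell(H)$ be the number of cycles of length $\ell$ in a tournament $H$. Divide the maximum of $\cyc_\ell(H)$ over $n$-vertex tournaments by $n(n-1)\cdots(n-\ell+1)/(\ell2^\ell)$, the expected value in a random tournament. By averaging, this ratio does not increase with $n$, and its limit is denoted by $c(\ell)$.

For odd $n$, the \emph{carousel} $\Car_n$ is the tournament on $\Z_n$ with arcs from each $x$ to $x+1,\dots,x+(n-1)/2$. Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} made the following conjecture, in which the right-hand side is the value given by carousels.

\begin{conjecture}\label{conj}
If $\ell$ is divisible by four, then
$$c(\ell)=1+2\sum_{k=1}^\infty\left(\frac{2}{(2k-1)\pi}\right)^{\ell}.$$
\end{conjecture}

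The values $c(3)=1$, $c(4)=4/3$ and $c(5)=1$ are due to Kendall and Babington Smith~\cite{KBS}, to Beineke and Harary~\cite{BH} and Colombo~\cite{Col}, and to Komarov and Mackey~\cite{KM}, respectively. It was shown in~\cite{GKLV} that $c(\ell)=1$ for all $\ell$ not divisible by four, as conjectured by Bartley and by Day. The same paper gives $c(8)=332/315$, and the bounds
$$1+2(2/\pi)^\ell\le c(\ell)\le1+(2/\pi+o(1))^\ell$$
for multiples of four. As far as we know, no value $c(\ell)$ with $\ell\ge12$ divisible by four has been determined. We determine all of them.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is true.
\end{theorem}

The quantity $c(\ell)-1$ is then the coefficient of $x^{\ell-1}$ in $\tan x$; for example, $c(12)=157307/155925$. We derive Theorem~\ref{thm:main} from an exact result.

\begin{theorem}\label{thm:exact}
For every $\ell\ge8$ divisible by four there are $n_0$ and $\alpha>0$ with the following property. Let $n\ge n_0$ be odd, and let $H$ be an $n$-vertex tournament in which at least $\gamma n^2$ arcs must be reversed to obtain a copy of $\Car_n$. Then
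$$\cyc_\ell(H)\le\cyc_\ell(\Car_n)-\alpha\gamma^2n^\ell .$$
In particular, $\Car_n$ is the only $n$-vertex tournament with the maximum number of cycles of length $\ell$.
\end{theorem}

The plan of the proof resembles that in the work of Hladk\'y, Kr\'al' and Norin~\cite{HKN} on the Caccetta--H\"aggkvist Conjecture. They start with inequalities between densities of four-vertex subgraphs, written in Razborov's flag algebras~\cite{Raz}, and they add structural estimates to supply what these inequalities miss. One such estimate takes a vertex ordering with few backward arcs~\cite{CSS} and turns it, following~\cite{HHK}, into a degree bound of square-root type. In our setting, one four-vertex inequality excludes all tournaments whose spectral radius is not almost extremal. For the others we find an ordering with few backward arcs, and a square-root bound on degrees shows that these arcs cost more than they gain. Since only one four-vertex inequality is needed, we do not set up flag algebras formally.

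The spectral formulation of the problem is taken from~\cite{GKLV}, and our ordering lemma is a stability version of Pick's bound on the spectral radius of a skew-symmetric matrix (see~\cite{GKS,GKLV}). No step requires a computer.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:structure} we state the key Theorem~\ref{thm:key} and deduce the two theorems above from it. Its proof occupies Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

\subsection{Matrices and densities}
All vectors and matrices are indexed by an $n$-element set $V$. The symbol $\E$ stands for the average over independent uniformly chosen vertices. We normalize all products by averaging:
$$\langle f,g\rangle=\E\,\overline{f(x)}g(x),\qquad (Mf)(x)=\E_yM(x,y)f(y),\qquad (MM')(x,z)=\E_yM(x,y)M'(y,z).$$
Eigenvalues and the operator norm $\|M\|$ refer to this action. Thus $\tr M=\E M(x,x)$, and the Hilbert--Schmidt norm is given by $\|M\|_2^2=\E|M(x,y)|^2$. The all-one vector is $\one$, and the all-one matrix $J$ is the orthogonal projection onto its span.

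If $M$ is real and skew-symmetric, then $-iM$ is Hermitian and its spectrum is symmetric about zero. For such $M$ we put
$$\rho_M(x)=\E_y|M(x,y)|,\qquad q_M(f)=\langle f,-iMf\rangle=\E\,M(x,y)\,\mathrm{Im}\big(\overline{f(x)}f(y)\big).$$

An \emph{oriented graph} is a digraph with no loops and at most one arc between any two vertices. For an oriented graph $F$, let $t(F,M)$ be the average of $\prod_{uv\in E(F)}M(x_u,x_v)$ over all maps $u\mapsto x_u$ from $V(F)$ to $V$. Let $\inj(F,M)$ be the sum of the same product over the injective maps.

The \emph{sign matrix} $B$ of a tournament has zero diagonal, and $B(x,y)=1=-B(y,x)$ for each arc $xy$. We denote the positive eigenvalues of $-iB$ by $s_1\ge s_2\ge\cdots$. So $\tr B^\ell=2\sum_ks_k^\ell$ when $\ell$ is divisible by four.

\subsection{The transitive tournament}
Let $T(x,y)=\sgn(y-x)$ for $x,y\in[n]$. The vectors $e_m(x)=e^{i\pi mx/n}$, with $m$ odd and $-n<m\le n$, form an orthonormal basis. Summing a geometric series gives
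$$-iTe_m=\lambda_me_m,\qquad\text{where }\lambda_m=\frac1n\cot\frac{\pi m}{2n}.$$
We write $s=\lambda_1$. Then $s<2/\pi$, and $s>0.6365$ for $n\ge100$. The convexity of the tangent gives $|\lambda_m|\le s/|m|$, and consequently
\begin{equation}\label{eq:tails}
\sum_{|m|\ge3}\lambda_m^2<1-\frac8{\pi^2}<0.19,\qquad \sum_{m>0}\Big(\frac{\lambda_m}s\Big)^4<\frac{\pi^4}{96}<1.0147 .
\end{equation}

\emph{Switching} by $\varepsilon\colon V\to\{-1,1\}$ replaces $M(x,y)$ with $\varepsilon(x)\varepsilon(y)M(x,y)$. It preserves the spectrum.

\subsection{The carousel}
Let $n$ be odd and let $C$ be the sign matrix of $\Car_n$. If we switch $T$ by $\varepsilon(x)=(-1)^x$, we obtain the tournament in which $xy$ is an arc exactly when $y-x\in\{2,4,\dots,n-1\}$ modulo $n$. This is a copy of $\Car_n$. Since also $CJ=JC=0$, we have
\begin{equation}\label{eq:car}
\tr(J+C)^\ell=1+\tr T^\ell .
\end{equation}

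For $x,y\in\Z_n$, let $\omega(x,y)$ be the distance from $2(y-x)/n$ to the nearest integer. It is small for close pairs and for almost antipodal pairs. We measure the distance from the carousel to a tournament on $\Z_n$ with sign matrix $B$ by
$$\Gamma(B)=\E\,|B(x,y)-C(x,y)|\,\omega(x,y).$$

\section{Structure of tournaments near the carousel}\label{sec:structure}

We first record how $\Gamma$ controls degrees and subgraph densities. In the next two statements, $n$ is odd, $B$ is the sign matrix of a tournament on $\Z_n$, and $M=B-C$.

\begin{obs}\label{obs:degree}
We have $\E\rho_M^2\le8\Gamma(B)$.
\end{obs}

Indeed, fix $x$ and suppose that row $x$ of $M$ has $d$ nonzero entries, so that $\rho_M(x)=2d/n$. As $y\ne x$ varies, $n\omega(x,y)$ takes each of the values $1,\dots,(n-1)/2$ twice. Hence $\E_y|M(x,y)|\omega(x,y)\ge\frac2n\sum_{k=1}^d\frac k{2n}\ge\rho_M(x)^2/8$.

\begin{lemma}\label{lem:lipschitz}
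For every oriented graph $F$ there is a constant $K_F$, depending only on $F$, such that $|t(F,B)-t(F,C)|\le K_F\,\Gamma(B)$.
\end{lemma}

\begin{proof}
Let $F$ have $k$ arcs, and expand $t(F,C+M)$ into $2^k$ terms. In a term with at least two factors $M$, keep two of these factors and bound every other factor by $2$. The two arcs kept span three or four vertices. So the term has absolute value at most $2^k\E\rho_M^2$ or $2^k(\E\rho_M)^2$, and Observation~\ref{obs:degree} applies.

Now consider a term whose only factor $M$ is on the arc $uv$. Root $F$ at this arc, and average the other factors subject to $x_u=x$ and $x_v=y$. Since $C$ is circulant, the result has the form $\phi(y-x)$. The rows $y$ and $y+1$ of $C$ differ in three places, and every other arc at $v$ has its second end outside $\{u,v\}$. Therefore $|\phi(r+1)-\phi(r)|\le6k/n$ for all $r\in\Z_n$. The distance between $y-x$ and $x-y$ in $\Z_n$ is $n\omega(x,y)$. As $M$ is skew-symmetric, the term equals
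$$\tfrac12\,\E\,M(x,y)\big(\phi(y-x)-\phi(x-y)\big),$$
which has absolute value at most $3k\Gamma(B)$.
\end{proof}

The next observation reduces counting cycles to computing a trace.

\begin{obs}\label{obs:inj}
For every $\ell\ge3$ there are a finite family $\mathcal F$ of oriented graphs with fewer than $\ell$ vertices and integers $k_F$, $F\in\mathcal F$, such that every $n$-vertex tournament $H$ with sign matrix $B$ satisfies
$$\frac{\ell2^\ell}{n^\ell}\cyc_\ell(H)=\tr(J+B)^\ell+\sum_{F\in\mathcal F}k_F\,n^{|V(F)|-\ell}\,t(F,B).$$
\end{obs}

To see this, group the maps in the definition of $t(F,B)$ by the partition of $V(F)$ that they induce. The matrix $B$ is skew-symmetric and its off-diagonal entries are $\pm1$. So each partition with a nontrivial class contributes either $0$ or $\pm\inj(F',B)$, for an oriented graph $F'$ with fewer vertices that does not depend on $B$. By induction, $\inj(F,B)-n^{|V(F)|}t(F,B)$ is a fixed integer combination of terms $n^{|V(F')|}t(F',B)$ with $|V(F')|<|V(F)|$. Now sum over all spanning subgraphs $F$ of the directed cycle of length $\ell$. The terms $\inj(F,B)$ add up to $\ell2^\ell\cyc_\ell(H)$, and the terms $t(F,B)$ add up to $\tr(J+B)^\ell$.

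\subsection{The conjecture in the language of traces}
The following statement, proved in Section~\ref{sec:proof}, carries the weight of the paper.

\begin{theorem}\label{thm:key}
For every $\ell\ge8$ divisible by four there is $\alpha_0>0$ with the following property. If $n>100$ is odd, then the vertices of any $n$-vertex tournament can be labelled by $\Z_n$ so that its sign matrix $B$ satisfies
$$\tr(J+B)^\ell\le\tr(J+C)^\ell-\alpha_0\Gamma(B).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Label $H$ as in Theorem~\ref{thm:key}. By Observation~\ref{obs:inj} and Lemma~\ref{lem:lipschitz}, there is $K$ depending only on $\ell$ such that
$$\frac{\ell2^\ell}{n^\ell}\big(\cyc_\ell(H)-\cyc_\ell(\Car_n)\big)\le-\Big(\alpha_0-\frac Kn\Big)\Gamma(B).$$
The tournaments $H$ and $\Car_n$ differ in at least $\gamma n^2$ arcs, so $\E\rho_{B-C}\ge4\gamma$. Observation~\ref{obs:degree} gives $\Gamma(B)\ge2\gamma^2$. It remains to take $n_0>\max\{100,2K/\alpha_0\}$ and $\alpha=\alpha_0/(\ell2^\ell)$.
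\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\ell=4$ is the classical equality $c(4)=4/3$. For $\ell\ge8$ we compute the limit $c(\ell)$ along odd $n$. By Theorem~\ref{thm:exact}, Observation~\ref{obs:inj} and~\eqref{eq:car}, it equals $1+\lim_{n\to\infty}\sum_m\lambda_m^\ell$. We have $\lambda_m\to2/(\pi m)$ and $|\lambda_m|\le2/(\pi|m|)$, so dominated convergence gives the conjectured series.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

Throughout this section, $\ell\ge8$ is divisible by four and $B$ is the sign matrix of a tournament with $n\ge100$ vertices. The parity of $n$ plays no role before Subsection~\ref{sec:circle}. We use two parameters, neither of which depends on the labelling of the vertices:
$$\delta=1-\frac{s_1}{s},\qquad\beta=\|B\one\|^2 .$$
We show that a positive value of either parameter causes a proportional loss in $\tr(J+B)^\ell$, and that together they bound $\Gamma(B)$.

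\subsection{Four-vertex subtournaments}
The first inequality is well known, and we include its short proof.

\begin{lemma}\label{lem:four}
We have $\tr B^4\le\tr T^4$.
\end{lemma}

\begin{proof}
Closed walks of length four with a repeated vertex contribute the same amount to $n^4\tr B^4$ for all tournaments. For four distinct vertices $w,x,y,z$, put
$$P_1=B(w,x)B(y,z),\qquad P_2=B(w,y)B(z,x),\qquad P_3=B(w,z)B(x,y).$$
The $24$ closed walks through all four vertices contribute
$$-8(P_1P_2+P_1P_3+P_2P_3)=12-4(P_1+P_2+P_3)^2 .$$
This is at most $8$ because $P_1+P_2+P_3$ is odd, and it equals $8$ for a transitive tournament.
\end{proof}

\subsection{Backward arcs}
We now find the ordering. In the next lemma, the nonzero entries of $D$ mark the backward arcs of a switched tournament.

\begin{lemma}\label{lem:order}
We have $\delta\ge0$. Moreover, the vertices can be labelled by $[n]$ so that $B$ has a switching $\tilde B$ for which $D=T-\tilde B$ and the quantities
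$$\Lambda=\E\,|D(x,y)|\Big|\sin\frac{\pi(y-x)}n\Big|,\qquad R=\E\rho_D^2$$
satisfy $\Lambda\le4s\delta$ and $R\le\pi\Lambda\le8\delta$.
\end{lemma}

\begin{proof}
Take a unit eigenvector of $-iB$ with eigenvalue $s_1$. Multiply its coordinates by signs so that their arguments lie in $[0,\pi)$, where zero is given the argument $0$. Call the resulting vector $u$, and let $\tilde B$ be the switching of $B$ by the same signs. Then $-i\tilde Bu=s_1u$. Label the vertices in nondecreasing order of the arguments.

For $x<y$ we have $D(x,y)\in\{0,2\}$ and $\mathrm{Im}(\overline{u(x)}u(y))\ge0$. Hence $q_D(u)\ge0$. Put $\eta=1-|\langle e_1,u\rangle|^2$. All eigenvalues of $-iT$ other than $s$ are at most $s/3$, so
$$s_1=q_{\tilde B}(u)\le q_T(u)\le s(1-\eta)+s\eta/3 .$$
Thus $\delta\ge2\eta/3\ge0$. All eigenvalues of $-i\tilde B$ are at least $-s_1$, so $q_{\tilde B}(e_1)\ge s_1(1-2\eta)$. It follows that
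$$\Lambda=q_D(e_1)=s-q_{\tilde B}(e_1)\le s\delta+2s_1\eta\le4s\delta .$$

To bound $R$, fix $x$ and suppose that row $x$ of $D$ has $d$ nonzero entries, so that $\rho_D(x)=2d/n$. At most two vertices lie at any given distance from $x$ modulo $n$. Therefore
$$\E_y|D(x,y)|\Big|\sin\frac{\pi(y-x)}n\Big|\ge\frac2n\sum_{k=1}^d\sin\frac{\pi k}{2n}\ge\frac4\pi\Big(1-\cos\frac{\pi d}{2n}\Big)\ge\frac{\rho_D(x)^2}\pi .$$
Here we compared the sum with an integral, and used $1-\cos(\pi z/2)\ge z^2$ for $z\in[0,1]$. Averaging over $x$ gives $R\le\pi\Lambda$, and $4\pi s<8$.
\end{proof}

\subsection{Powers of the sign matrix}
Lemmas~\ref{lem:four} and~\ref{lem:order} together give a sharp bound on $\tr B^\ell$.

\begin{proposition}\label{prop:trace}
We have $\tr B^\ell\le\tr T^\ell-\alpha_1\delta$, where $\alpha_1=10^{-5}\cdot0.6^\ell$.
\end{proposition}

\begin{proof}
Suppose first that $\delta\ge3\cdot10^{-5}$. Put $z_k=(s_k/s)^4\le1$ and $\xi=1-z_1\ge1.19\cdot10^{-4}$. By Lemma~\ref{lem:four} and~\eqref{eq:tails}, we have $\sum_kz_k<1.0147$. If $\xi\ge0.1$, then $\sum_kz_k^2\le0.9\cdot1.0147<0.92$. Otherwise
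$$\sum_kz_k^2\le(1-\xi)^2+(\xi+0.0147)^2<1-10^{-5},$$
since the middle expression is convex in $\xi$ and the last inequality holds at $\xi=1.19\cdot10^{-4}$ and at $\xi=0.1$. In both cases
$$\tr B^\ell\le2s^\ell\sum_kz_k^2\le2s^\ell(1-10^{-5})\le\tr T^\ell-\alpha_1 ,$$
which suffices as $\delta\le1$.

Now suppose that $\delta<3\cdot10^{-5}$. Switching preserves the spectrum, so we may assume that $B=T-D$ with $D$ as in Lemma~\ref{lem:order}. Note that
$$s_1>0.636,\qquad R<2.4\cdot10^{-4},\qquad R^{1/3}<0.0622 .$$
Let $\Pi_m$ be the orthogonal projection onto the span of $e_m$, and define
$$Y=-iT-s\Pi_1+s\Pi_{-1},\qquad Z=-iD,\qquad g(\tau)=\tr(Y-\tau Z)^\ell .$$
The matrices $Y$ and $Z$ are Hermitian with purely imaginary entries, so $Y-Z$ has a symmetric spectrum. We have $-iB=Y-Z+s\Pi_1-s\Pi_{-1}$. By Weyl's inequalities, $s_{k+1}$ is at most the $k$-th largest eigenvalue of $Y-Z$. Hence $\tr B^\ell\le2s_1^\ell+g(1)$, while $\tr T^\ell=2s^\ell+g(0)$. Taylor's formula gives
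\begin{equation}\label{eq:taylor}
\tr B^\ell-\tr T^\ell\le-2(s^\ell-s_1^\ell)+g'(0)+\int_0^1(1-\tau)g''(\tau)\,d\tau .
\end{equation}

We claim that, for $\tau\in[0,1]$,
\begin{equation}\label{eq:norms}
\|YZ\|_2\le0.44\sqrt R,\qquad\|Z^2\|_2\le0.4\sqrt R,\qquad\|Y-\tau Z\|\le(0.34+0.1\tau)s_1 .
\end{equation}
Since $|(De_m)(x)|\le\rho_D(x)$, the first bound follows from~\eqref{eq:tails}:
$$\|YZ\|_2^2=\|ZY\|_2^2=\sum_{|m|\ge3}\lambda_m^2\|De_m\|^2\le0.19R .$$
For the second bound, let $Q(x,z)=\E_y|D(x,y)||D(y,z)|$. Then $\E Q=R$. Also $Q(x,z)\le2\min\{\rho_D(x),\rho_D(z)\}$, which gives $\E Q^4\le16R^2$. By H\"older's inequality,
$$\|Z^2\|_2^2\le\E Q^2\le(\E Q)^{2/3}(\E Q^4)^{1/3}\le2.52R^{4/3}\le0.16R .$$
The spectrum of $Z$ is symmetric, so $\|Z\|^4\le\frac12\|Z^2\|_2^2\le0.08R$ and $\|Z\|\le0.0662$. Together with $\|Y\|\le s/3<0.2123$ and $s_1>0.636$, this proves the third bound.

We estimate the three terms of~\eqref{eq:taylor} as multiples of $U=\ell s_1^{\ell-4}\delta$. First,
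$$2(s^\ell-s_1^\ell)\ge2\ell s_1^\ell\delta\ge0.327\,U .$$
Second, $|\sin m\theta|\le|m||\sin\theta|$ implies $|q_D(e_m)|\le|m|\Lambda$. Using $|m\lambda_m|\le s$, \eqref{eq:tails} and $\Lambda\le4s\delta$, we get
$$g'(0)=-\ell\sum_{|m|\ge3}\lambda_m^{\ell-1}q_D(e_m)\le\ell s\Lambda\cdot0.19\,\|Y\|^{\ell-4}\le4s^2\cdot0.19\cdot0.34^4\,U\le0.005\,U .$$
Third, put $X=Y-\tau Z$. Then $g''(\tau)=\ell\sum_{a=0}^{\ell-2}\tr(X^aZX^{\ell-2-a}Z)$. Let $\theta_p$ be the eigenvalues of $X$, and let $Z_{pr}$ be the entries of $Z$ in a corresponding orthonormal eigenbasis. The weighted AM--GM inequality and $|Z_{pr}|=|Z_{rp}|$ give
$$\tr(X^aZX^{\ell-2-a}Z)=\sum_{p,r}\theta_p^a\theta_r^{\ell-2-a}|Z_{pr}|^2\le\sum_{p,r}\theta_p^{\ell-2}|Z_{pr}|^2\le\|X\|^{\ell-4}\|XZ\|_2^2 .$$
By~\eqref{eq:norms} and $R\le8\delta$, we obtain $g''(\tau)\le8U\psi(\tau)$, where
$$\psi(\tau)=(\ell-1)(0.34+0.1\tau)^{\ell-4}(0.44+0.4\tau)^2 .$$
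The function $\psi$ is convex on $[0,1]$, and each of its values there is largest when $\ell=8$. Hence
$$\int_0^1(1-\tau)\psi(\tau)\,d\tau\le\frac{\psi(0)}3+\frac{\psi(1)}6\le7\Big(\frac{0.34^4\cdot0.44^2}3+\frac{0.44^4\cdot0.84^2}6\Big)<0.037 .$$
So the right-hand side of~\eqref{eq:taylor} is at most $(-0.327+0.005+0.296)U=-0.026U\le-\alpha_1\delta$.
\end{proof}

\subsection{Outregularity}
We next show that unequal outdegrees cause a loss. Inequalities of this kind for $\ell=4$ and $\ell=8$ appear in~\cite{GKLV}. The bound $w_r\le1$ obtained along the way is a form of a theorem of Sah, Sawhney and Zhao~\cite{SSZ} on walks in tournaments.

\begin{proposition}\label{prop:regular}
We have $\tr(J+B)^\ell\le1+\tr B^\ell-\beta/25$.
\end{proposition}

\begin{proof}
Put $\mu_k=\langle\one,B^k\one\rangle$ and $b_j=\|B^j\one\|^2$. Then $\mu_k=0$ for odd $k$, $\mu_{2j}=(-1)^jb_j$, $b_0=1$ and $b_1=\beta$. Lemma~\ref{lem:order} gives $\|B\|\le s$, so $b_{j+1}\le\kappa b_j$ with $\kappa=0.406$. Define
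$$w_0=1,\qquad w_r=\langle\one,(J+B)^{r-1}\one\rangle\ \ (r\ge1),\qquad W_r=w_0+\dots+w_r ,$$
and set $w_r=W_r=0$ for $r<0$. All $w_r$ are nonnegative, because $J+B$ has nonnegative entries.

Expand powers of $J+B$ into words in $J$ and $B$. For all $r\ge1$ we have
\begin{equation}\label{eq:words}
w_r=\sum_{k\ge0}\mu_kw_{r-1-k},\qquad\tr(J+B)^r-\tr B^r=\sum_{k\ge0}(k+1)\mu_kw_{r-1-k}.
\end{equation}
For the first identity, split each word at its first $J$. For the second, cut each word that contains $J$ cyclically into blocks of the form $JB^k$, and single out the block containing the first position. This position can be any of the $k+1$ letters of the block.

The first identity gives $w_1=w_2=1$, $w_3=1-\beta$ and $w_4=1-2\beta$. The second gives $0\le\tr(J+B)^3=1-3\beta$, so $\beta\le1/3$. Summing the first identity over $1,\dots,r$ yields
\begin{equation}\label{eq:alt}
1-w_r=b_1W_{r-3}-b_2W_{r-5}+b_3W_{r-7}-\cdots .
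\end{equation}
The terms of this alternating sum do not increase in absolute value. Hence $w_r\le1$ for all $r$, and $w_r\le1-(1-\kappa)\beta$ for $r\ge3$.

Substituting~\eqref{eq:alt} with $r=\ell-1$ into the second identity of~\eqref{eq:words} with $r=\ell$, we get
$$\tr(J+B)^\ell-\tr B^\ell-1=\sum_{j\ge1}(-1)^jb_ja_j,\qquad\text{where }a_j=2j\,w_{\ell-1-2j}+W_{\ell-1-2j}\ge0 .$$
Put $W=W_{\ell-4}\ge W_4=5-3\beta$. Then
$$a_1\ge W,\qquad a_2\le4-4(1-\kappa)\beta+W,\qquad a_j\le2j+W\quad(j\ge2).$$
Discard the terms with odd $j\ge3$, and use $b_j\le\kappa^{j-1}\beta$ for even $j$. The sum is then at most $-\beta$ times
$$\Big(1-\frac\kappa{1-\kappa^2}\Big)W-\frac{4\kappa}{(1-\kappa^2)^2}+4\kappa(1-\kappa)\beta\ \ge\ 0.513(5-3\beta)-2.329+0.96\beta .$$
The last expression equals $0.236-0.579\beta$, which exceeds $1/25$ since $\beta\le1/3$.
\end{proof}

\subsection{Placing the vertices on a circle}\label{sec:circle}
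Lemma~\ref{lem:order} describes the tournament only up to switching. We use $\beta$ to remove this ambiguity.

\begin{lemma}\label{lem:circle}
If $n$ is odd, then the vertices can be labelled by $\Z_n$ so that $\Gamma(B)\le32(\beta+\delta)$.
\end{lemma}

\begin{proof}
Start with the labelling by $[n]$ from Lemma~\ref{lem:order}, and let $\varepsilon$ be the signs used there. Let $L$ be the switching of $T$ by $\varepsilon$, so that $|B-L|=|D|$ entrywise. Place the vertex $x$ at the point $p(x)\in\Z_{2n}$, where $p(x)=x$ if $\varepsilon(x)=1$ and $p(x)=x+n$ otherwise. No two of these points are equal or antipodal, and $L(x,y)=1$ exactly when $p(y)-p(x)\in\{1,\dots,n-1\}$.

Give the vertices new labels from $\Z_n$ in the cyclic order of the points $p(x)$. The symbols $C$, $\omega$ and $\Gamma$ refer to the new labels, while $y-x$ refers to the old ones. For $x\ne y$, let $k(x,y)\in\{1,\dots,n-1\}$ be the number of steps from $x$ to $y$ in this cyclic order. Let $d(x)$ be the outdegree of $x$ in $L$, and put $h=(n-1)/2$. Then $L(x,y)=1$ if and only if $k(x,y)\le d(x)$, and $C(x,y)=1$ if and only if $k(x,y)\le h$.

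Put $f(x)=|d(x)-h|/n=|(L\one)(x)|/2$. Since $|(L\one)(x)|\le|(B\one)(x)|+\rho_D(x)$, we have
$$\E f^2\le(\beta+R)/2 .$$
For each $x$ there are $nf(x)$ vertices $y$ with $L(x,y)\ne C(x,y)$. Each of them satisfies $|2k(x,y)-n|\le2nf(x)$, and so $\omega(x,y)\le2f(x)$. Thus
\begin{equation}\label{eq:LC}
\E\,|L-C|\,\omega\le4\,\E f^2\le2(\beta+R).
\end{equation}

Next, take $x\ne y$, and write $k=k(x,y)$ and $r=\min\{|y-x|,\,n-|y-x|\}\ge1$. The point $p(y)$ is at distance $r$ from $p(x)$ or from $p(x)+n$. In the first case $\min\{k,n-k\}\le r$. In the second case $|k-d(x)|\le r$, so $|2k-n|\le2r+2nf(x)+1$. In both cases
$$\omega(x,y)\le\frac{3r}n+2f(x)\le\frac32\Big|\sin\frac{\pi(y-x)}n\Big|+2f(x).$$
Therefore
\begin{equation}\label{eq:BL}
\E\,|B-L|\,\omega\le\tfrac32\Lambda+2\,\E\rho_Df\le\tfrac32\Lambda+R+\tfrac12(\beta+R).
\end{equation}
Adding~\eqref{eq:LC} and~\eqref{eq:BL} and applying Lemma~\ref{lem:order}, we get $\Gamma(B)\le\frac52\beta+\frac72R+\frac32\Lambda\le32(\beta+\delta)$.
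\end{proof}

\subsection{Combining the estimates}
Let $n>100$ be odd, and label the vertices as in Lemma~\ref{lem:circle}. Propositions~\ref{prop:regular} and~\ref{prop:trace}, together with~\eqref{eq:car} and $\alpha_1\le1/25$, give
$$\tr(J+B)^\ell\le1+\tr T^\ell-\alpha_1(\beta+\delta)\le\tr(J+C)^\ell-\frac{\alpha_1}{32}\,\Gamma(B).$$
This proves Theorem~\ref{thm:key} with $\alpha_0=\alpha_1/32$.\qed

\section{Concluding remarks}

\subsection{Even orders}
Deleting a vertex destroys $O(n^{\ell-1})$ cycles of length $\ell$. So Theorem~\ref{thm:exact} shows that every asymptotically extremal tournament of even order becomes a carousel after deleting one vertex and reversing $o(n^2)$ arcs. We have not determined the exact maximum for even $n$. The natural candidate is $\Car_{n+1}$ with one vertex removed. Our argument does not confirm this, since $\beta\ge n^{-2}$ for all tournaments of even order, and Proposition~\ref{prop:regular} is too coarse to compare them at this scale.

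\subsection{Other spectral sums}
Proposition~\ref{prop:trace} says that the transitive tournament maximizes $\sum_ks_k^\ell$ when $\ell\ge8$ is divisible by four and $n\ge100$. We do not know whether, for every tournament and every $j$, the sum $s_1^2+\dots+s_j^2$ is at most its value for the transitive tournament of the same order. This would extend the maximality to all real exponents $\ell\ge2$.

\end{document}
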